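\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\symm}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UUU}{\mathcal{U}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\uu}{\mathbf{u}}

\begin{document}

\title[Symmetric products of sums]
{Symmetric products of sums, Schur positivity,\\ and Schur support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Billey, Rhoades, and Tewari proved that the Boolean product polynomials are
Schur positive. We prove that every symmetric polynomial which is a product of
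linear forms with nonnegative real coefficients is Schur positive. We also
determine exactly which Schur polynomials occur in any such product: they are
those below the leading term in dominance order, apart from three explicit
families of exceptions. Finally, we present a $GL_n$-module whose Weyl character
is the Boolean product polynomial $B_{n,k}(X_n)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

Let $X_n=(x_1,\dots,x_n)$, and let $\symm_n$ act on $\RR[X_n]$ by permuting
subscripts. An invariant $f$ has a unique expansion in the Schur polynomials
$s_\lambda(X_n)$, and we write $[s_\lambda]f$ for the coefficients. We call $f$
{\em Schur positive} if all of them are nonnegative. They are real numbers, and
are integers when $f\in\ZZ[X_n]$. The {\em Schur support} of $f$ is the set of
$\lambda$ with $[s_\lambda]f\neq0$.

Billey, Rhoades, and Tewari \cite{BRT}, continuing joint work of Billera, Billey,
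and Tewari \cite{BBT}, studied the {\em Boolean product polynomials}
\begin{equation}
B_{n,k}(X_n)\coloneqq\prod_{S\subseteq[n],\ |S|=k}\ \sum_{i\in S}x_i,
\qquad B_n(X_n)\coloneqq\prod_{k=1}^nB_{n,k}(X_n).
\end{equation}
Their main theorem says that these are Schur positive. The proof treats the
factors as the Chern roots of an exterior power and applies a theorem of Pragacz
\cite{Pragacz}, which rests on work of Fulton and Lazarsfeld \cite{FL}. It needs
the factors to be the weights of a polynomial representation, and it does not say
which coefficients vanish.

By a {\bf sum} we mean a nonzero linear form with nonnegative real coefficients.
A {\bf symmetric product of sums} is a symmetric polynomial that factors into
sums. For example, when $n=3$ and $t>0$,
\begin{multline}
\label{example}
\prod_{i\neq j}(x_i+tx_j)=t^3s_{42}+t^2(1-t+t^2)(s_{411}+s_{33})
+t(1+t^2)(1-t+t^2)s_{321}\\
+(1-t+t^2)(1-t+t^2-t^3+t^4)s_{222}.
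\end{multline}
All five coefficients are positive, in spite of the minus signs. Already at $t=2$
the factors are not the weights of a representation, because the weight $(2,1,0)$
forces the weight $(1,1,1)$.

We prove that {\em every symmetric product of sums is Schur positive}
(Theorem~\ref{positivity}). So for a symmetric polynomial that splits into real
linear factors, Schur positivity is equivalent to monomial positivity
(Corollary~\ref{split}). Pragacz's theorem extends in the same way, to every
symmetric list of sums (Corollary~\ref{plethysm}). Products of sums are real
stable, but stability alone does not imply Schur positivity; see Sra \cite{Sra}.

We then find {\em the Schur support of every symmetric product of sums}
(Theorem~\ref{support}). If $x^\mu$ is the leading monomial, the support consists
of all $\lambda$ below $\mu$ in dominance order, with three explicit families of
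exceptions. For instance, $s_\lambda$ occurs in $B_n(X_n)$ if and only if
$\lambda$ is dominated by $(2^{n-1},\dots,4,2,1)$. We also write down a
$GL_n$-module with character $B_{n,k}(X_n)$ (Theorem~\ref{module}), which
addresses \cite[Problem 3.5]{BRT}. We do not obtain a combinatorial rule for the
coefficients.

The work closest to our positivity proof is that of Larson and Stapledon
\cite{LS}. They reprove and extend the Fulton--Lazarsfeld theorem by applying the
Hodge--Riemann relations to the Vandermonde class on a fiber power of a projective
bundle, after descending along a power of $x_1\cdots x_n$. We use the same space
and the same class. The additional point is that symmetry alone makes this class
primitive for {\em any} symmetric product of nef classes.

Several cases of the support theorem were known. The Schur expansion of
$B_{n,n-1}$ is due to Reiner and Webb \cite{RW}; other special Chern plethysms are
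expanded by Libman and Orelowitz \cite{LO}. The support of $B_{n,2}^2$ is the
type A case of a conjecture of Kostant, proved by Berenstein and Zelevinsky
\cite{BZ}. Tevelev \cite{Tevelev} determined when a general alternating form has
an isotropic subspace of a given dimension, which amounts to deciding whether the
support of $B_{n,k}$ contains a partition inside a given rectangle. Anzaldo
\cite{Anzaldo} treated the same question for other Schur functors. Our dimension
count is a flagged version of the incidence argument used for such questions;
compare Debarre and Manivel \cite{DM}.

In {\bf Section~\ref{Background}} we collect the facts we need from Schubert
calculus and Hodge theory. In {\bf Section~\ref{Positivity}} we prove positivity
and reduce the study of supports to products of Boolean product polynomials. In
{\bf Section~\ref{Support}} we compute those supports. {\bf Section~\ref{Module}}
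constructs the module, and {\bf Section~\ref{Conclusion}} lists what remains open.

\section{Background}
\label{Background}

\subsection{Partitions and dominance order}
Partitions indexing Schur polynomials in $X_n$ have at most $n$ parts and are
padded with zeros to length $n$. Let $\delta\coloneqq(n-1,\dots,1,0)$, so that
$B_{n,2}=s_\delta$. For weakly decreasing $\lambda,\mu\in\ZZ^n$ with equal sums,
we write $\lambda\unlhd\mu$ if, for every $p$, the last $p$ entries of $\lambda$
add up to at least as much as the last $p$ entries of $\mu$. This is
{\em dominance order}. We write $\alpha^+$ for the decreasing rearrangement of
$\alpha\in\ZZ^n$.

\subsection{Schubert cells}
\label{cells}
We refer to \cite[Ch.~14]{Fulton}. Let $m\geq n+\lambda_1$, and let $\UUU$ be the
tautological subbundle on $\Gr(n,m)$. In a suitable basis
$\ee_1,\dots,\ee_n,\ff_1,\dots,\ff_{m-n}$ of $\CC^m$, the {\em Schubert cell}
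$\Omega_\lambda\cong\CC^{|\lambda|}$ consists of the subspaces with basis
\begin{equation}
\label{coordinates}
\uu_i=\ee_i+\sum_{j\leq\lambda_{n+1-i}}t_{ij}\ff_j,\qquad 1\leq i\leq n.
\end{equation}
It is an orbit of a Borel subgroup of $GL_m$. For $f$ symmetric, let $f(\UUU^*)$
be its value at the Chern roots of $\UUU^*$. Duality of Schubert classes gives
\begin{equation}
\label{duality}
[s_\lambda]f=\int_{\overline\Omega_\lambda}f(\UUU^*).
\end{equation}

Suppose that $f(\UUU^*)$ is the top Chern class of a rank $|\lambda|$ bundle
generated by a space $\Gamma$ of sections. By Bertini's theorem, a general member
of $\Gamma$ has exactly $[s_\lambda]f$ zeros on $\overline\Omega_\lambda$. These
are nondegenerate and lie in any prescribed dense Zariski open subset of
$\Omega_\lambda$.

\subsection{Lefschetz modules}
Let $Y$ be a smooth complex projective variety of dimension $D$, and let
$A\coloneqq\bigoplus_pH^{p,p}(Y;\RR)$, graded by $p$. A {\em Lefschetz module} of
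degree $D'$ is a finite-dimensional graded $A$-module, with an $A$-invariant
symmetric bilinear form, that satisfies Poincar\'e duality, hard Lefschetz, and
the Hodge--Riemann relations about the degree $D'/2$ for all K\"ahler classes
\cite[Sec.~1]{AHL}. The ring $A$ is one of degree $D$. The following is obtained
by iterating the {\em descent lemma}.

\begin{theorem}[{\cite[Lem.~1.16]{CKS}, \cite{KK}; see \cite[Thm.~3.2, Rmk.~3.3]{Cattani}}]
\label{descent}
If $\gamma$ is a product of $d$ nef classes, then $A/\mathrm{ann}(\gamma)$, with
the form $\int_Y\gamma\alpha\alpha'$, is a Lefschetz module of degree $D-d$. In
particular, if $D=d+2q$ and $h$ is ample, then every $\alpha\in A^q$ with
$\gamma h\alpha=0$ satisfies $(-1)^q\int_Y\gamma\alpha^2\geq0$.
\end{theorem}

The next statement goes back to Cattani and Kaplan \cite{CK}. We use it in the
form given by Amini, Huh, and Larson.

\begin{theorem}[{\cite[Thm.~1.4]{AHL}}]
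\label{rank}
Let $M$ be a Lefschetz module and let $\xi_1,\dots,\xi_s$ be nef. Then $M$ is a
direct sum of graded $\RR[\xi_1,\dots,\xi_s]$-modules, on each of which every
class $\ell=\sum t_i\xi_i$ with all $t_i>0$ satisfies hard Lefschetz about the
middle degree of that summand.
\end{theorem}

On such a summand $N$, the rank of $\ell$ is $\dim N-\max_i\dim N^i$. Hence the
rank of $\ell$ on $M$ does not depend on the positive numbers $t_i$.

\section{Products of sums and Schur positivity}
\label{Positivity}

\subsection{The Vandermonde class}
We first express a Schur coefficient as a value of a Hodge--Riemann form. Part (2)
of the next lemma is essentially \cite[Prop.~1.6]{LS}; we include a proof. A class
is {\em antisymmetric} if it transforms by the sign character.

\begin{lemma}
\label{model}
Let $\lambda\vdash d$ and $q=\binom n2$. There is a smooth projective variety
$Y_\lambda$ of dimension $d+2q$, with an $\symm_n$-action and nef classes
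$\xi_1,\dots,\xi_n$ permuted by $\symm_n$, for which the following hold. Put
$\Delta\coloneqq\prod_{i<j}(\xi_i-\xi_j)$ and let $f$ be symmetric of degree $d$.
\begin{enumerate}
\item There is no nonzero antisymmetric class in $H^j(Y_\lambda;\RR)$ for $j>2(d+q)$.
\item We have $(-1)^q\int_{Y_\lambda}f(\xi)\Delta^2=n!\,[s_\lambda]f$.
\item If $[s_\lambda]f=0$, then $f(\xi)$ kills every antisymmetric class.
Otherwise $f(\xi)\Delta\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z\to\overline\Omega_\lambda$ be a projective resolution of singularities, and
pull $\UUU$ back to $Z$. Let $Y_\lambda$ be the $n$-fold fiber power of
$\PP(\UUU)$ over $Z$. Its points are tuples $(z,L_1,\dots,L_n)$ with each $L_i$ a
line in $\UUU_z\subseteq\CC^m$, and $\symm_n$ permutes the lines. The class
$\xi_i\coloneqq c_1(L_i^*)$ is the pullback of the hyperplane class of
$\PP^{m-1}$, so it is nef.

If $\zeta_1,\dots,\zeta_n$ are the Chern roots of $\UUU^*$, the projective bundle
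theorem gives
\[
H^\bullet(Y_\lambda)=H^\bullet(Z)[\xi_1,\dots,\xi_n]\Big/
\Big\langle\textstyle\prod_j(\xi_i-\zeta_j):1\leq i\leq n\Big\rangle.
\]
This is free over $H^\bullet(Z)$ on the monomials in the $\xi_i$ with exponents in
$\{0,\dots,n-1\}$, and $\symm_n$ permutes this basis. An antisymmetric class can
involve only monomials with distinct exponents. So the antisymmetric classes form
$H^\bullet(Z)\cdot\Delta$, which proves (1).

Now replace $H^\bullet(Z)$ by the ring of symmetric polynomials in indeterminates
$\zeta_j$. The same argument shows that $f(\xi)\Delta=c(\zeta)\Delta$ for some
symmetric polynomial $c$, and the substitution $\xi_i\mapsto\zeta_i$ shows that
$c=f$. By \eqref{duality}, in $H^\bullet(Y_\lambda)$ we therefore have
\[
f(\xi)\Delta=f(\UUU^*)\Delta=([s_\lambda]f)\cdot[\mathrm{pt}]\cdot\Delta,
\]
where $[\mathrm{pt}]$ is the class of a point of $Z$. This gives (3). The integral
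of $\Delta^2$ over a fiber $(\PP^{n-1})^n$ is the coefficient of
$(\xi_1\cdots\xi_n)^{n-1}$ in $\Delta^2$. That coefficient is $(-1)^qn!$, which
gives (2).
\end{proof}

\subsection{Schur positivity}
We allow several lists of variables $X^{(1)},\dots,X^{(r)}$, of lengths
$n_1,\dots,n_r$. Let $G\coloneqq\symm_{n_1}\times\cdots\times\symm_{n_r}$. A
$G$-invariant polynomial is {\em Schur positive} if it is a nonnegative
combination of the products
$s_{\lambda^{(1)}}(X^{(1)})\cdots s_{\lambda^{(r)}}(X^{(r)})$. A sum may involve
variables from all of the lists.

\begin{theorem}
\label{positivity}
Every $G$-invariant product of sums is Schur positive. In particular, every
symmetric product of sums is Schur positive.
\end{theorem}

\begin{proof}
Let $f=\ell_1\cdots\ell_d$ be such a product. Fix partitions
$\lambda^{(1)},\dots,\lambda^{(r)}$ of total size $d$, and let $c$ be the
corresponding coefficient of $f$. Put
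$Y=Y_{\lambda^{(1)}}\times\cdots\times Y_{\lambda^{(r)}}$ and
$q=\sum_a\binom{n_a}2$, so that $\dim Y=d+2q$. Let $\Delta\in H^{q,q}(Y;\RR)$ be
the product of the $r$ Vandermonde classes. By Lemma~\ref{model}(2) and the
K\"unneth formula,
\begin{equation}
\label{form}
|G|\cdot c=(-1)^q\int_Yf(\xi)\Delta^2.
\end{equation}

Sum an ample class over $G$ to get an invariant ample class $h$. The class
$f(\xi)h\Delta$ is antisymmetric for each factor of $G$ and lies in
$H^{2(d+q+1)}(Y)$. It vanishes by Lemma~\ref{model}(1) and the K\"unneth formula.
Each $\ell_j(\xi)$ is nef, so Theorem~\ref{descent} applies with $\gamma=f(\xi)$
and $\alpha=\Delta$. It says that \eqref{form} is nonnegative.
\end{proof}

The sign hypothesis on the factors is also necessary.

\begin{corollary}
\label{split}
Let $f$ be a $G$-invariant product of real polynomials of degree one. Then $f$ is
Schur positive if and only if its monomial coefficients are nonnegative.
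\end{corollary}

\begin{proof}
Schur polynomials have nonnegative coefficients, which gives one direction.
Conversely, if $f$ has nonnegative coefficients then it is positive on the open
positive orthant. No factor vanishes there, so the coefficients of each factor
have one sign, and we may take all of these signs to be positive. Homogenize with
a new list consisting of one variable and apply Theorem~\ref{positivity}.
\end{proof}

\subsection{Chern plethysm without vector bundles}
Pragacz's theorem, in the form \cite[Thm.~3.2]{BRT}, is the case of the next
result in which the $\ell_j$ are the Chern roots of a tensor product of Schur
functors.

\begin{corollary}
\label{plethysm}
Let $\ell_1,\dots,\ell_N$ be a $G$-stable multiset of sums. Then
$s_\nu(\ell_1,\dots,\ell_N)$ is Schur positive for every partition $\nu$.
\end{corollary}

\begin{proof}
We may assume that $\nu$ has at most $N$ parts. Take new variables
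$y_1,\dots,y_M$ with $M\geq\nu_1$. The dual Cauchy identity reads
\[
\prod_{j=1}^N\prod_{i=1}^M(\ell_j+y_i)=\sum_{\kappa\subseteq(M^N)}
s_\kappa(\ell_1,\dots,\ell_N)\,s_{\tilde\kappa}(y_1,\dots,y_M),
\]
where $\tilde\kappa$ is the conjugate of the complement of $\kappa$ in the
rectangle. The left side is a $(G\times\symm_M)$-invariant product of sums. Apply
Theorem~\ref{positivity} and take the coefficient of $s_{\tilde\nu}(y)$.
\end{proof}

\subsection{Reduction to Boolean product polynomials}
We return to one list of variables. The {\em support} of a sum is the set of $i$
for which $x_i$ occurs in it. Let $f=\ell_1\cdots\ell_d$ be a symmetric product of
sums, scaled so that the coefficients of each $\ell_j$ add up to $1$. By unique
factorization, the multiset of factors is $\symm_n$-stable. Hence the number $N_k$
of factors with a given $k$-element support depends only on $k$. We call
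$(N_1,\dots,N_n)$ the {\em type} of $f$, and put $N_k=0$ for $k>n$.

\begin{theorem}
\label{reduction}
A symmetric product of sums of type $(N_1,\dots,N_n)$ has the same Schur support
as $\prod_kB_{n,k}(X_n)^{N_k}$.
\end{theorem}

\begin{proof}
Let $S_j$ be the support of $\ell_j$, and for $0\leq t\leq1$ put
\[
f_t\coloneqq\prod_{j=1}^d\Big((1-t)\ell_j+t\sum_{i\in S_j}x_i\Big).
\]
Each $f_t$ is symmetric, $f_0=f$, and $f_1=\prod_kB_{n,k}^{N_k}$. Fix
$\lambda\vdash d$, and let $A$ be the ring of real $(p,p)$-classes on $Y_\lambda$.

We claim that the rank of multiplication by $\ell'_1(\xi)\cdots\ell'_d(\xi)$ on
$A$ is the same for all choices of sums $\ell'_j$ with supports $S_j$. It is
enough to vary one factor $\ell'_j$. If $\gamma$ is the product of the others, the
rank in question is the rank of $\ell'_j(\xi)$ on $A/\mathrm{ann}(\gamma)$. This
is a Lefschetz module by Theorem~\ref{descent}, so the claim follows from
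Theorem~\ref{rank}.

Write $A=A^-\oplus A'$, where $A^-$ is the antisymmetric part and $A'$ is the sum
of the other isotypic components. Multiplication by $f_t(\xi)$ preserves both. Its
ranks on $A^-$ and on $A'$ are lower semicontinuous in $t$, and by the claim their
sum is constant. So each rank is constant. Since $\Delta\in A^-$,
Lemma~\ref{model}(3) shows that the rank on $A^-$ is zero exactly when
$[s_\lambda]f_t=0$.
\end{proof}

\section{The Schur support of a product of sums}
\label{Support}

Let $f$ be a symmetric product of sums of type $(N_1,\dots,N_n)$. Define
\begin{equation}
g(p)\coloneqq\sum_lN_l\binom pl,\qquad
\mu_i\coloneqq\sum_lN_l\binom{n-i}{l-1}.
\end{equation}
Then $g(p)$ counts the factors of $f$ supported in a given $p$-element set, and
$x^\mu$ is the lexicographically leading monomial of $f$. The last $p$ entries of
$\mu$ add up to $g(p)$. Let $k$ be the least index $k\geq2$ with $N_k>0$, if there
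is one.

\begin{theorem}
\label{support}
Let $\lambda\vdash\deg f$. Then $[s_\lambda]f>0$ if and only if
$\lambda\unlhd\mu$ and none of the following holds:
\begin{enumerate}
\item[(E1)] $k=2$, $N_2=1$, $N_3=0$, and $(\lambda-\delta)^+$ is not dominated by
$\mu-\delta$;
\item[(E2)] $k\geq4$ is even, $N_k=1$, $N_{k+1}=0$, and $\lambda$ ends in $k+1$
entries equal to $N_1+1$;
\item[(E3)] $k=3$, $N_3=1$, $N_4=N_5=0$, and $\lambda$ ends in five entries equal
to $N_1+2$.
\end{enumerate}
\end{theorem}

For example, the product \eqref{example} has type $(0,2,0)$ and $\mu=(4,2,0)$, and
all five partitions dominated by $\mu$ occur. The Boolean product polynomials give
the following special cases.

\begin{corollary}
The Schur support of $B_n(X_n)$ is $\{\lambda:\lambda\unlhd(2^{n-1},\dots,2,1)\}$.
For $3\leq k\leq n$, the Schur support of $B_{n,k}(X_n)$ consists of all
\[
\lambda\unlhd\left(\tbinom{n-1}{k-1},\tbinom{n-2}{k-1},\dots,\tbinom0{k-1}\right)
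\]
except those ending in $k+1$ ones when $k$ is even, and those ending in five twos
when $k=3$.
\end{corollary}

By Theorem~\ref{reduction} we may take $f=\prod_lB_{n,l}^{N_l}$. Multiplying by
$B_{n,1}=x_1\cdots x_n$ adds $1$ to every entry of $\mu$ and of each partition in
the support. So for the rest of this section we assume that $N_1=0$ and $f\neq1$.
It is convenient to number rows from the bottom:
\[
a_i\coloneqq\lambda_{n+1-i},\qquad
b_i\coloneqq\mu_{n+1-i}=g(i)-g(i-1).
\]
Thus $a_1\leq\cdots\leq a_n$, and $\lambda\unlhd\mu$ means that
$a_1+\cdots+a_p\geq g(p)$ for all $p$.

\subsection{A spanning criterion}
Let $V$ be a complex vector space with basis $v_1,\dots,v_n$, and let
$F_i\coloneqq\mathrm{span}(v_i,\dots,v_n)$, with $F_{n+1}=0$. Put
\[
W(V)\coloneqq\bigoplus_l(\wedge^lV)^{\oplus N_l},\qquad
W'\coloneqq\bigoplus_l(\wedge^{l-1}V)^{\oplus N_l}.
\]
The wedge product maps $V\times W'$ to $W(V)$, one summand at a time. For
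$\omega=(\omega_1,\dots,\omega_{\lambda_1})\in(W')^{\lambda_1}$, an
{\em annihilator} of $\omega$ is a nonzero $\phi\in W(V)^*$ such that
\[
\phi(v_i\wedge\omega_j)=0\qquad\text{for all $i$ and all $j\leq a_i$.}
\]
Having no annihilator is a Zariski open condition on $\omega$.

\begin{lemma}
\label{spanning}
We have $[s_\lambda]f>0$ if and only if some $\omega$ has no annihilator. In that
case $\lambda\unlhd\mu$.
\end{lemma}

\begin{proof}
The bundle $\bigoplus_l(\wedge^l\UUU^*)^{\oplus N_l}$ has top Chern class
$f(\UUU^*)$ and is generated by
$\Gamma=\bigoplus_l(\wedge^l(\CC^m)^*)^{\oplus N_l}$. A nondegenerate zero
survives small perturbations of a section. So by Section~\ref{cells},
$[s_\lambda]f>0$ if and only if some $\sigma\in\Gamma$ has a nondegenerate zero on
$\Omega_\lambda$. Using the Borel subgroup, we may place this zero at the origin
of the coordinates \eqref{coordinates}.

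Let $v_i,\eta_j$ be the basis dual to $\ee_i,\ff_j$. The sections vanishing at the
origin are those of the form
\[
\sigma=\sum_j\eta_j\wedge\omega_j+(\text{terms of degree at least $2$ in the
$\eta_j$}),\qquad\omega_j\in W'.
\]
Pulling back along $\ee_i\mapsto\uu_i$ fixes $v_i$ and sends $\eta_j$ to
$\sum_{i:\,a_i\geq j}t_{ij}v_i$. The differential of $\sigma$ at the origin is
therefore $(t_{ij})\mapsto\sum t_{ij}\,v_i\wedge\omega_j$. This is a map between
spaces of dimension $|\lambda|$, and it is invertible exactly when $\omega$ has no
annihilator.

In that case the vectors $v_i\wedge\omega_j$ with $i\leq p$ and $j\leq a_i$ span
the quotient $W(V/F_{p+1})$, which has dimension $g(p)$. So
$a_1+\cdots+a_p\geq g(p)$.
\end{proof}

\subsection{Counting annihilators}
For a nonzero $\phi\in W(V)^*$, define
\[
K(\phi)\coloneqq\{v\in V:\phi(v\wedge W')=0\},\qquad
J(\phi)\coloneqq\{i:v_i\notin K(\phi)+F_{i+1}\}.
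\]
The functional $\phi$ descends to $W(V/K(\phi))$. In particular
$|J(\phi)|=\dim V/K(\phi)\geq k$. Note also that $F_{i+1}\subseteq K(\phi)$ for
$i=\max J(\phi)$. For $J=\{j_1<\cdots<j_p\}\subseteq[n]$, put
\begin{equation}
\label{Phi}
\Phi(J)\coloneqq\sum_{s=1}^p\big(a_{j_s}-(j_s-s)\big)-g(p).
\end{equation}

\begin{lemma}
\label{count}
If $\Phi(J)\geq0$, then a general $\omega$ has no annihilator $\phi$ with
$J(\phi)=J$.
\end{lemma}

\begin{proof}
If $J(\phi)=J$, then $K=K(\phi)$ has a unique basis of the form
$v_i+\sum_{j\in J,\,j>i}c_{ij}v_j$, indexed by $i\notin J$. So $K$ depends on
$\sum_s(j_s-s)$ parameters. Given $K$, the functional $\phi$ lies in a space of
dimension $g(p)$. Up to scaling, then, these $\phi$ form a set of dimension at
most $\sum_s(j_s-s)+g(p)-1$.

Fix such a $\phi$ and an index $j$, and let $i$ be least with $a_i\geq j$. The
condition on $\omega_j$ is $\phi(F_i\wedge\omega_j)=0$. It is linear, of
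codimension $\dim F_i/(F_i\cap K)=|J\cap\{i,\dots,n\}|$. Summing over $j$, the
tuples annihilated by $\phi$ form a subspace of codimension $\sum_sa_{j_s}$. Hence
the tuples annihilated by at least one such $\phi$ form a constructible set of
codimension at least $\Phi(J)+1$.
\end{proof}

Call $\lambda$ {\em special} if $k\geq3$, $N_k=1$, $N_{k+1}=0$, and
$a_1=\cdots=a_{i+k}=i$, where either $i=1$ or $(i,k,N_5)=(2,3,0)$.

\begin{lemma}
\label{inequality}
Assume that $\lambda\unlhd\mu$ and $(k,N_2,N_3)\neq(2,1,0)$. If $|J|\geq k$ and
$\Phi(J)<0$, then $\lambda$ is special and $J=\{i+1,\dots,i+k\}$, where $i=a_1$.
\end{lemma}

\begin{proof}
Call $J$ {\em critical} if $|J|\geq k$, $\Phi(J)<0$, and
$\Phi(J\cup\{i\})>\Phi(J)$ for every $i\notin J$. It suffices to prove the lemma
for critical sets. Indeed, all critical sets then have size $k$. If $\Phi$ took a
negative value on sets of size greater than $k$, a largest minimizer among those
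sets would be critical, which is impossible. It follows that every $J$ as in the
statement is critical.

Let $J$ be critical and $p=|J|$. Let $r\geq0$ be maximal with $[r]\subseteq J$,
and put $u=p-r$. Dominance gives $\Phi([p])\geq0$, so $u\geq1$. For $i\notin J$,
\[
1\leq\Phi(J\cup\{i\})-\Phi(J)=a_i-i+p+1-b_{p+1},
\qquad\text{so}\qquad a_i-i\geq b_{p+1}-p.
\]
For $s>r$, let $i$ be the largest integer below $j_s$ that is not in $J$. There
are $j_s-s$ non-elements of $J$ below $j_s$, and they all lie in
$\{r+1,\dots,i\}$. Therefore
\begin{equation}
\label{term}
a_{j_s}-(j_s-s)\ \geq\ a_i-(i-r)\ \geq\ b_{p+1}-u.
\end{equation}
The terms of \eqref{Phi} with $s\leq r$ add up to at least $g(r)$. Since
$g(p)-g(r)=b_{r+1}+\cdots+b_p$, we obtain
\begin{equation}
\label{bound}
\Phi(J)\ \geq\ \sum_lN_lD_l-u^2,\qquad
D_l\coloneqq\sum_{t=1}^u\left[\binom p{l-1}-\binom{p-t}{l-1}\right].
\end{equation}

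Every $D_l$ is nonnegative, $D_2=\binom{u+1}2$, and $D_{p+1}=u$. Now let
$3\leq l\leq p$. The first summand of $D_l$ is $\binom{p-1}{l-2}\geq p-1$. Each
later summand is at least $\binom{p-1}{l-2}+\binom{p-2}{l-2}$, which is at least
$p$, and is greater than $p$ if $l<p$. It follows that
\begin{equation}
\label{D}
D_l\geq u^2-1,\qquad\text{and $D_l\geq u^2$ unless $u=p=l$}
\qquad(3\leq l\leq p).
\end{equation}

Suppose that $k=2$. If $N_2\geq2$, we use $2D_2\geq u^2$. Otherwise $N_3\geq1$,
and $D_2+D_3\geq u^2$: this follows from \eqref{D} if $p\geq3$, and from $D_3=u$
and $u\leq2$ if $p=2$. In either case \eqref{bound} contradicts $\Phi(J)<0$.

So $k\geq3$. Now \eqref{bound} and \eqref{D} force $u=p=k$, $N_k=1$, and
$N_{k+1}=0$. They also give $\Phi(J)\geq-1$, so equality holds throughout
\eqref{term}. Here $r=0$ and $b_{p+1}=k=u$. Equality for $s=k$ says that $j_k-k=i$
and $a_{j_k}=a_i=i$. Thus $J=\{i+1,\dots,i+k\}$ and $a_{i+k}=i$. By dominance,
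\begin{equation}
\label{tail}
i(i+k)\ \geq\ a_1+\cdots+a_{i+k}\ \geq\ g(i+k)\ \geq\ \binom{i+k}k.
\end{equation}
The ratio of the right end of \eqref{tail} to the left end is
$\binom{i+k-1}k/i^2$. It equals $1$ when $i=1$. For $i\geq2$ it is strictly
increasing in $k$. At $k=3$ it is $(i+1)(i+2)/(6i)$, which equals $1$ for $i=2$
and exceeds $1$ for $i\geq3$. Hence $i=1$ or $(i,k)=(2,3)$, and \eqref{tail} is a
chain of equalities. This gives $a_1=\cdots=a_{i+k}=i$, and also $N_5=0$ when
$i=2$.
\end{proof}

\subsection{Proof of the support theorem}

\begin{proof}[Proof of Theorem~\ref{support}]
By Lemma~\ref{spanning} we may assume that $\lambda\unlhd\mu$.

Suppose first that $(k,N_2,N_3)=(2,1,0)$. For $|J|=p$ we can rewrite \eqref{Phi} as
\[
\Phi(J)=\sum_{j\in J}(\lambda-\delta)_{n+1-j}-\left[g(p)-\binom p2\right].
\]
So $\Phi(J)\geq0$ for all $J$ if and only if
$(\lambda-\delta)^+\unlhd\mu-\delta$. When this holds, Lemmas~\ref{spanning} and
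\ref{count} give $[s_\lambda]f>0$. Conversely, write $f=s_\delta f'$, where $f'$
is Schur positive by Theorem~\ref{positivity}. By the Littlewood--Richardson rule,
$[s_\lambda](s_\delta s_\nu)$ counts certain semistandard tableaux of shape $\nu$
and content $\lambda-\delta$. Hence $[s_\lambda]f>0$ implies that
$x^{\lambda-\delta}$ occurs in $f'$. Every monomial of $f'$ has degree at least
$g(p)-\binom p2$ in any $p$ of the variables, so $\Phi(J)\geq0$ for all $J$. This
accounts for (E1).

Now suppose that $(k,N_2,N_3)\neq(2,1,0)$. If $\lambda$ is not special, then
Lemmas~\ref{count} and \ref{inequality} show that a general $\omega$ has no
annihilator, so $[s_\lambda]f>0$.

Let $\lambda$ be special, with $i=a_1$, and put $\bar V=V/F_{i+k+1}$. By the same
two lemmas, every annihilator of a general $\omega$ descends to
$W(\bar V)=\wedge^k\bar V$. Thus $[s_\lambda]f>0$ if and only if
\begin{equation}
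\label{small}
\bar V\wedge\bar\omega_1+\cdots+\bar V\wedge\bar\omega_i=\wedge^k\bar V
\qquad\text{for general }\bar\omega_j\in\wedge^{k-1}\bar V.
\end{equation}
If $i=1$, then $\dim\bar V=k+1$, and $(v,v')\mapsto v\wedge v'\wedge\bar\omega_1$
is a general alternating form on $\bar V$. Condition \eqref{small} says that it is
nondegenerate, which holds exactly when $k$ is odd. This accounts for (E2).

If $(i,k)=(2,3)$, then $\bar\omega_1$ and $\bar\omega_2$ are alternating forms on
$\bar V^*\cong\CC^5$. The top Chern class of $(\wedge^2\UUU^*)^{\oplus2}$ on
$\Gr(3,5)$ has degree $[s_{222}]s_{21}^2=1$, so the two forms have a common
isotropic subspace of dimension $3$. Restriction to that subspace is a nonzero
functional on $\wedge^3\bar V$ that kills the left side of \eqref{small}. This
accounts for (E3).
\end{proof}

\section{A $GL_n$-module for $B_{n,k}$}
\label{Module}

Fix $1\leq k\leq n$, and put $d=\binom nk$ and $m=n+d$. We realize $B_{n,k}(X_n)$
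as the character of a quotient of
\[
\mathbb W\coloneqq\big((\CC^n)^{\otimes d}\otimes\CC[z_1,\dots,z_d]\big)^{\symm_d}
=\mathrm{Sym}^d(\CC^n[z]).
\]
The link between this module and Schubert cells is due to Mukhin, Tarasov, and
Varchenko \cite{MTV}. We use the explicit form of it found by Karp and Purbhoo
\cite{KP}. For a partition $\nu$ with irreducible character $\chi^\nu$, they
define
\begin{equation}
\beta^\nu\coloneqq\sum_{I\subseteq[d],\ |I|=|\nu|}\ \sum_{w\in\symm_I}
\chi^\nu(w)\,w\prod_{i\notin I}z_i\ \in\ \CC[\symm_d]\otimes\CC[z_1,\dots,z_d].
\end{equation}
Here $w$ commutes with the $z_i$ and acts only on the tensor factors. The
$\beta^\nu$ preserve $\mathbb W$ and commute with $GL_n$.

Identify $\CC^m$ with the polynomials in $y$ of degree less than $m$, with basis
$\varepsilon_j=y^j/j!$. For $\nu\subseteq(d^n)$, put
$\varepsilon_\nu\coloneqq\varepsilon_{\nu_n}\wedge\varepsilon_{\nu_{n-1}+1}\wedge
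\cdots\wedge\varepsilon_{\nu_1+n-1}$, and let $p_\nu$ be the corresponding
Pl\"ucker coordinate. By \cite[Thm.~1.3]{KP}, {\em the $\beta^\nu$ commute with
one another and satisfy the Pl\"ucker relations of the $p_\nu$.}

For $\sigma\in\wedge^k(\CC^m)^*$, contract $\sum_\nu\beta^\nu\varepsilon_\nu$ with
$\sigma$. Let $\beta_{\sigma,T}$ be the coordinates of the result in a basis
$\{\varepsilon_T\}$ of $\wedge^{n-k}\CC^m$. They are linear combinations of the
$\beta^\nu$.

\begin{theorem}
\label{module}
For general $\sigma$, the $GL_n$-module
$V_{n,k}\coloneqq\mathbb W/\sum_T\beta_{\sigma,T}\mathbb W$ has Weyl character
$B_{n,k}(X_n)$. Hence $V_{n,1}\otimes\cdots\otimes V_{n,n}$ has Weyl character
$B_n(X_n)$.
\end{theorem}

\begin{proof}
By Schur--Weyl duality, the multiplicity space in $\mathbb W$ of the irreducible
module with character $s_\lambda$, for $\lambda\vdash d$, is
$\mathbb W_\lambda=(S^\lambda\otimes\CC[z_1,\dots,z_d])^{\symm_d}$. It is a finite
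module of rank $\chi^\lambda(1)$ over $\CC[z_1,\dots,z_d]^{\symm_d}$.

On $\mathbb W_\lambda$, the branching rule gives $\beta^\nu=0$ unless
$\nu\subseteq\lambda$, and $\beta^\lambda$ is the scalar $d!/\chi^\lambda(1)$. The
equations $p_\nu=0$ for $\nu\not\subseteq\lambda$ and
$p_\lambda=d!/\chi^\lambda(1)$, together with the Pl\"ucker relations, define the
cell $\Omega_\lambda$ for the flag given by degree. So $p_\nu\mapsto\beta^\nu$
makes $\mathbb W_\lambda$ a $\CC[\Omega_\lambda]$-module.

The Wronskian of a point of $\Omega_\lambda$ is the monic polynomial
$\sum_\nu\chi^\nu(1)\,p_\nu\,y^{|\nu|}/|\nu|!$. Its coefficients define a finite
map $\Omega_\lambda\to\CC^d$ of degree $\chi^\lambda(1)$; see
\cite[Sec.~2.2]{KP}. Since $\sum_{\nu\vdash j}\chi^\nu(1)\chi^\nu$ is the regular
character, the coefficient of $y^j$ acts on $\mathbb W_\lambda$ as
$e_{d-j}(z_1,\dots,z_d)$. Comparing ranks, we see that $\mathbb W_\lambda$ is a
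finite $\CC[\Omega_\lambda]$-module of rank one. It is therefore a line bundle
over a dense open subset $\Omega^\circ_\lambda$.

The contraction of $\sigma$ with $\uu_1\wedge\cdots\wedge\uu_n$ is
$\sum_{|S|=k}\pm\sigma(\uu_S)\,\uu_{[n]-S}$, where $\uu_S$ is the wedge of the
$\uu_i$ for $i\in S$. The $\uu_{[n]-S}$ are part of a basis of
$\wedge^{n-k}\CC^m\otimes\CC[\Omega_\lambda]$. So the coordinates of the
contraction generate the ideal of the zero scheme of $\sigma$, viewed as a section
of $\wedge^k\UUU^*$. By Section~\ref{cells}, for general $\sigma$ this scheme
consists of $[s_\lambda]B_{n,k}$ reduced points of $\Omega^\circ_\lambda$. Hence
$\mathbb W_\lambda/\sum_T\beta_{\sigma,T}\mathbb W_\lambda$ has dimension
$[s_\lambda]B_{n,k}$.
\end{proof}

\section{Conclusion}
\label{Conclusion}

Theorems~\ref{positivity} and \ref{support} determine the sign of every Schur
coefficient of every symmetric product of sums, but they do not say what the
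coefficients count. The module $V_{n,k}$ is defined without reference to the Schur
expansion. However, it depends on a general form $\sigma$, and we know no
combinatorial basis for it. So \cite[Problem 3.4]{BRT} remains open, and it now
has a wider form.

\begin{problem}
Find a combinatorial rule for the Schur coefficients of a symmetric product of
sums with integer coefficients.
\end{problem}

Equation~\eqref{example} shows that such a rule cannot simply expand the answer
positively in monomials in the coefficients of the factors. Our support theorem
treats one list of variables. A version for two lists would, by the proof of
Corollary~\ref{plethysm}, solve the following problem.

\begin{problem}
Determine the Schur support of $s_\nu(\ell_1,\dots,\ell_N)$ for every partition
$\nu$ and every $\symm_n$-stable multiset of sums.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AHL} O. Amini, J. Huh, and M. Larson, A decomposition theorem for
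Lefschetz modules, arXiv:2511.02026.

\bibitem{Anzaldo} L. Anzaldo, Isotropic subspaces of Schur modules,
arXiv:1802.01779.

\bibitem{BZ} A. Berenstein and A. Zelevinsky, Triple multiplicities for $sl(r+1)$
and the spectrum of the exterior algebra of the adjoint representation,
{\em J. Algebraic Combin.} {\bf 1} (1992).

\bibitem{BBT} L. Billera, S. Billey, and V. Tewari, Boolean product polynomials
and Schur-positivity, {\em S\'em. Lothar. Combin.} {\bf 80B} (2018), Art.~91.

\bibitem{BRT} S. Billey, B. Rhoades, and V. Tewari, Boolean product polynomials,
Schur positivity, and Chern plethysm, arXiv:1902.11165.

\bibitem{Cattani} E. Cattani, Mixed Lefschetz theorems and Hodge--Riemann bilinear
relations, {\em Int. Math. Res. Not.} (2008), arXiv:0707.1352.

\bibitem{CK} E. Cattani and A. Kaplan, Polarized mixed Hodge structures and the
local monodromy of a variation of Hodge structure, {\em Invent. Math.} {\bf 67}
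(1982).

\bibitem{CKS} E. Cattani, A. Kaplan, and W. Schmid, $L^2$ and intersection
cohomologies for a polarizable variation of Hodge structure, {\em Invent. Math.}
{\bf 87} (1987).

\bibitem{DM} O. Debarre and L. Manivel, Sur la vari\'et\'e des espaces lin\'eaires
contenus dans une intersection compl\`ete, {\em Math. Ann.} {\bf 312} (1998).

\bibitem{Fulton} W. Fulton, {\em Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{FL} W. Fulton and R. Lazarsfeld, Positive polynomials for ample vector
bundles, {\em Ann. of Math.} {\bf 118} (1983).

\bibitem{KP} S. Karp and K. Purbhoo, Universal Pl\"ucker coordinates for the
Wronski map and positivity in real Schubert calculus, arXiv:2309.04645.

\bibitem{KK} M. Kashiwara and T. Kawai, The Poincar\'e lemma for variations of
polarized Hodge structure, {\em Publ. Res. Inst. Math. Sci.} {\bf 23} (1987).

\bibitem{LS} M. Larson and A. Stapledon, Positivity properties of Schur classes,
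arXiv:2609.13025.

\bibitem{LO} N. Libman and G. Orelowitz, Combinatorics and representation theory
of special cases of Chern plethysm, {\em Electron. J. Combin.} {\bf 31} (2024).

\bibitem{MTV} E. Mukhin, V. Tarasov, and A. Varchenko, Schubert calculus and
representations of the general linear group, {\em J. Amer. Math. Soc.} {\bf 22}
(2009).

\bibitem{Pragacz} P. Pragacz, Symmetric polynomials and divided differences in
formulas of intersection theory, {\em Banach Center Publ.} {\bf 36} (1996).

\bibitem{RW} V. Reiner and P. Webb, The combinatorics of the bar resolution in
group cohomology, {\em J. Pure Appl. Algebra} {\bf 190} (2004).

\bibitem{Sra} S. Sra, GPT, the counterexample machine, arXiv:2608.29595.

\bibitem{Tevelev} E. Tevelev, Isotropic subspaces of polylinear forms,
{\em Math. Notes} {\bf 69} (2001).

\end{thebibliography}

\end{document}
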